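\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title{An elementary proof of the Lindemann--Weierstrass theorem for $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

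\begin{document}

\begin{abstract}
Delaygue extended the linear form of the Lindemann--Weierstrass theorem to Siegel's $E$-functions, by means of Andr\'e's theory of $E$-operators and Beukers' lifting theorem. We give a short proof which starts from the definition of an $E$-function. It assumes neither of these results, and it does not use the Siegel--Shidlovskii theorem, Shidlovskii's lemma or differential Galois theory. The main step is a pigeonhole argument on differential operators whose coefficients are written in the factorial base. The lifting theorem comes out as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

The transcendence of $e$ (Hermite, 1873) and that of $\pi$ (Lindemann, 1882) are both contained in the following statement, whose first complete proof dates from 1885.

\begin{thmx}[Lindemann--Weierstrass]\label{thm: LW}
The exponentials of pairwise distinct algebraic numbers are $\Qbar$-linearly independent.
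\end{thmx}

In 1929, Siegel \cite{Siegel} singled out a class of functions for which similar results can be expected. We use the same definition as \cite{Delaygue}. Siegel's own, slightly wider, is treated in Section~\ref{sec: wide}.

\begin{defn}\label{defn: E}
A power series $f(z)=\sum_{k\geq 0}a_kz^k/k!$ with algebraic coefficients is an $E$-function if it is annihilated by a non-zero linear differential operator over $\Qbar[z]$ and if, for some $C\geq 1$ and all $k\geq 0$, the Galois conjugates of $a_k$ have modulus at most $C^{k+1}$ and the least common denominator $d_k$ of $a_0,\dots,a_k$ is at most $C^{k+1}$.
\end{defn}

Following the work of Siegel and Shidlovskii (see \cite{Shidlovskii}), the study of the values of these entire functions has come to rest on two theorems.

\begin{thmx}[Andr\'e \cite{AndreI}]\label{thm: Andre}
Each $E$-function satisfies a linear differential equation over $\Qbar(z)$ with no singularity outside $\{0,\infty\}$.
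\end{thmx}

\begin{thmx}[Beukers \cite{Beukers}]\label{thm: Beukers}
Suppose that a column $Y$ of $n$ $E$-functions satisfies $TY'=AY$, where $T$ and the entries of the matrix $A$ are in $\Qbar[z]$. Let $\alpha\in\Qbar$ with $\alpha T(\alpha)\neq 0$, and write $X=(X_1,\dots,X_n)$. Then every homogeneous $P\in\Qbar[X]$ vanishing at $Y(\alpha)$ is of the form $Q(\alpha,X)$, where $Q\in\Qbar[z,X]$ is homogeneous in $X$ and $Q(z,Y(z))=0$.
\end{thmx}

Delaygue combined them to extend Theorem \ref{thm: LW}. For $f$ as in Definition \ref{defn: E}, the $G$-series
$$
\psi(f)(z)=\sum_{k\geq 0}a_kz^k
$$
converges near $0$ and solves a linear differential equation over $\Qbar[z]$. Let $\kS(f)$ be the finite set of its singularities in $\C$.

\begin{thm}[Delaygue \cite{Delaygue}]\label{thm: main}
Consider $E$-functions $f_1,\dots,f_n$ with $\kS(f_i)\cap\kS(f_j)=\emptyset$ whenever $i\neq j$, and a point $\alpha\in\Qbar$ at which each of them takes a transcendental value. Then $1,f_1(\alpha),\dots,f_n(\alpha)$ are $\Qbar$-linearly independent.
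\end{thm}

The deduction in \cite{Delaygue} is short, but all the transcendence theory lies in Theorems \ref{thm: Andre} and \ref{thm: Beukers}. The purpose of this article is to prove Theorem \ref{thm: main} without assuming them, or any other result of transcendence theory. Section \ref{sec: properties} describes the argument and compares it with earlier work. The whole proof is in Section \ref{sec: proof}. In Section \ref{sec: applications} we recover Theorem \ref{thm: Beukers} in a few more lines.

\section{Ordinary points and zeros of $E$-functions}\label{sec: properties}

\subsection{Two properties of $E$-functions}

By an \emph{operator} we mean an element of $\Qbar[z][\partial]$, where $\partial=d/dz$. A non-zero operator $p_r\partial^r+\dots+p_0$ of order $r\geq 0$ is \emph{ordinary at $1$} if $p_r(1)\neq 0$. Leading coefficients multiply, so a product of operators that are ordinary at $1$ is ordinary at $1$. We shall prove the following two statements, and Theorem \ref{thm: main} will follow quickly.

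\begin{prop}\label{prop: ordinary}
Every $E$-function is annihilated by an operator that is ordinary at $1$.
\end{prop}

\begin{prop}\label{prop: division}
If an $E$-function $F$ vanishes at $1$, then $F/(z-1)$ is an $E$-function.
\end{prop}

\subsection{Earlier proofs}

Both statements are known. Proposition \ref{prop: ordinary} is the local form of Theorem \ref{thm: Andre}, which Andr\'e obtained by Laplace transform from the theorems of the Chudnovskys and of Katz. Proposition \ref{prop: division} is \cite[Proposition 4.1]{Beukers}. Like Theorem \ref{thm: Beukers}, it is proved there with Andr\'e's theorem and differential Galois theory. Andr\'e \cite{AndreB} later derived Theorem \ref{thm: Beukers} from the Siegel--Shidlovskii theorem and a primality theorem for specialized ideals of relations.

The closest work is the recent article of Adamczewski and Faverjon \cite{AF}, who reprove the theorems of Andr\'e and Beukers without $G$-functions or differential Galois theory. Followed by \cite{Delaygue}, it is the simplest route to Theorem \ref{thm: main} that we know of. It takes Siegel's Pad\'e construction and Shidlovskii's zero lemma as given, and builds matrices of small linear forms in the values. A determinant estimate is then carried out twice: on monomials in the functions for Beukers' theorem, and on an enlarged family of derivatives for Andr\'e's. The primality theorem is needed as well.

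Of all this, we keep one use of the pigeonhole principle and a special form of primality. No small linear form in the values is constructed. Three observations make this possible.
\begin{enumerate}
\item We apply the pigeonhole principle to \emph{operators}, with coefficients $\sum_i c_iz^i/i!$ where $0\leq c_i<i$. Expansions in the factorial base are unique, so the resulting auxiliary operator $\cL$ is automatically ordinary at $1$.
\item Shidlovskii's lemma is needed classically because an auxiliary function could satisfy an equation of unexpectedly low order. For us this is the favourable case: $\cL f$ satisfies an equation of lower order than $f$ does, and we conclude by induction.
\item Given Propositions \ref{prop: ordinary} and \ref{prop: division}, Leibniz's rule takes the place of the lifting theorem.
\end{enumerate}

To our knowledge, the proof of Proposition \ref{prop: ordinary} by (1) and (2) is new, although its tools, the pigeonhole principle and Cramer's rule, are those of Siegel. The other ideas have known sources. Division by $z-1$ for rational coefficients, and its use in a differential equation, come from B\'ezivin--Robba \cite{BR} and Andr\'e \cite{AndreII}. We multiply conjugates as Beukers does in \cite{Beukers}. Lemma~\ref{lem: prime} is a version of Andr\'e's primality theorem \cite[Theorem 1.6.1(3)]{AndreB}, which also has an elementary proof in \cite[Appendix A]{AF}. We prove it by the standard identification of a fibre with horizontal sections and claim no novelty for it. The separation of singularities in Lemma \ref{lem: separation} is Delaygue's idea, and the norm argument ending its proof is suggested in \cite{Delaygue}. All these steps are proved below.

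\subsection{Prerequisites}

We use the following routine consequences of Definition \ref{defn: E}. The $E$-functions form a $\Qbar[z]$-algebra $\cE$ of entire functions. It is stable under $\partial$, under $f(z)\mapsto f(\alpha z)$ for $\alpha\in\Qbar$, and under the action $f\mapsto f^\sigma$ of $\Gal(\Qbar/\Q)$ on Taylor coefficients. The coefficients of an $E$-function obey a linear recurrence, so they lie in a number field.

From field theory we quote the basic property of regular extensions \cite[Chapter V, \S 17]{Bourbaki}.
\begin{itemize}
\item[(R)] If a field $k$ of characteristic $0$ is algebraically closed in an extension field $k_1$, then $k_1\otimes_kk_2$ is an integral domain for every extension field $k_2$ of $k$.
\end{itemize}

From the definition of $\kS(f)$ we retain only this.
\begin{itemize}
\item[(S)] If $\rho\neq 0$ and $\rho\notin\kS(f)$, then $\psi(f)$ continues analytically along some path from $0$ to $\rho$ which, except for its endpoint, lies in the disc $|z|<|\rho|$.
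\end{itemize}
So it does not matter whether $\kS(f)$ records the singularities of all branches or only those of the principal branch on the radially cut plane, nor whether the origin is counted.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We begin with the auxiliary operator. The order of vanishing at $0$ is written $\ord$.

\begin{lem}\label{lem: pigeonhole}
Let $f$ be an $E$-function and $\kappa$ a positive integer. For every large enough integer $N$, there is an operator $\cL$, ordinary at $1$, of order at most $N$ and with coefficients of degree at most $N$, such that $\ord(\cL f)\geq\kappa N$.
\end{lem}

\begin{proof}
Keep the notation of Definition \ref{defn: E} and let $\K$ be a number field containing the $a_k$. Consider the $(N!)^N$ operators
$$
\cL=\sum_{j=1}^N\sum_{i=1}^Nc_{i,j}\frac{z^i}{i!}\,\partial^j,\qquad c_{i,j}\in\{0,1,\dots,i-1\}.
$$
For each of them,
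$$
(\cL f)^{(k)}(0)=\sum_{j=1}^N\sum_{i=1}^{\min(k,N)}c_{i,j}\binom{k}{i}a_{k-i+j}.
$$
If $k<\kappa N$, the product of this number by $d_{(\kappa+1)N}$ is an integer of $\K$ whose conjugates have modulus at most $H=N^32^{\kappa N}C^{2(\kappa+1)N+2}$. There are $O(H^{[\K:\Q]})=e^{O(N)}$ such integers, with constants depending only on $f$ and $\kappa$. Hence the vector $\big((\cL f)^{(k)}(0)\big)_{0\leq k<\kappa N}$ takes at most $e^{O(N^2)}$ values. Since $(N!)^N\geq(N/e)^{N^2}$, two distinct operators give the same vector when $N$ is large.

Let $\cL$ now denote their difference, so that $\cL\neq 0$ and $\ord(\cL f)\geq\kappa N$. Its leading coefficient has the form $p(z)=\sum_{i=1}^sc_iz^i/i!$, where the $c_i$ are integers and $0<|c_s|<s$. The integer $s!\,p(1)$ is congruent to $c_s$ modulo $s$. Thus $p(1)\neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: ordinary}]
We use induction on the least order $m$ of a non-zero operator annihilating the $E$-function $f$. If $m=0$, then $f=0$ and the operator $1$ will do.

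Let $m\geq 1$ and $Y=(f,\dots,f^{(m-1)})^\top$. We have $TY'=AY$, where $T\neq 0$ and the entries of $A$ are in $\Qbar[z]$, say of degree at most $\delta$. Then $T^jf^{(j)}=w_jY$ for all $j\geq 0$, where the rows $w_j$ are given by
$$
w_0=(1,0,\dots,0),\qquad w_{j+1}=Tw_j'+w_jA-jT'w_j.
$$
The entries of $w_j$ are polynomials of degree at most $j\delta$.

Apply Lemma \ref{lem: pigeonhole} with $\kappa=m(2\delta+1)+1$ and a large $N>m+\ord f$, and let $h$ be the $E$-function $\cL f$. Each of $h,\dots,h^{(m-1)}$ is a combination of $f,\dots,f^{(2N)}$ with polynomial coefficients of degree at most $N$. Therefore
$$
T^{2N}\big(h,\dots,h^{(m-1)}\big)^\top=WY,
$$
where $W$ is a square matrix over $\Qbar[z]$ with entries of degree at most $(2\delta+1)N$. In particular $\deg(\det W)\leq(\kappa-1)N$. By Cramer's rule, $(\det W)f$ is a $\Qbar[z]$-linear combination of $h,\dots,h^{(m-1)}$, so
$$
\ord(\det W)\geq\kappa N-m-\ord f>(\kappa-1)N.
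$$
This forces $\det W=0$. Hence $h,\dots,h^{(m-1)}$ are linearly dependent over $\Qbar[z]$, that is, $h$ is annihilated by a non-zero operator of order less than $m$. By induction, $\cL_1h=0$ for some $\cL_1$ ordinary at $1$. The operator $\cL_1\cL$ is ordinary at $1$ and annihilates $f$.
\end{proof}

The next lemma serves only to reduce Proposition \ref{prop: division} to the case of rational coefficients.

\begin{lem}\label{lem: prime}
The ideal $(z-1)\cE$ of $\cE$ is prime.
\end{lem}

\begin{proof}
Put $t=z-1$, $\cR=\Qbar[[t]]$ and $\cB=\cE\otimes_{\Qbar[z]}\cR$, so that $\cB/t\cB=\cE/t\cE$. The ring $\cB$ carries the derivation $(f\otimes u)'=f'\otimes u+f\otimes u'$. Let $\cB_0$ be its subring of constants. It suffices to show that $\cB$ is a domain and that the ring morphism $\cB_0\to\cB/t\cB$ is bijective.

\emph{$\cB$ is a domain.} The fraction field $\cF$ of $\cE$ consists of meromorphic functions on $\C$ with algebraic Laurent coefficients at $0$. If one of them is integral over $\Qbar[z]$, it has no pole and has polynomial growth, so it lies in $\Qbar[z]$. Hence $\Qbar(z)$ is algebraically closed in $\cF$, and $\cF\otimes_{\Qbar(z)}\Qbar((t))$ is a domain by (R). This ring contains $\cB$, because torsion-free $\Qbar[z]$-modules are flat.

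\emph{Surjectivity.} Let $f\in\cE$ be non-zero. By Proposition \ref{prop: ordinary}, $f$ is annihilated by an operator, of order $r\geq 1$, whose leading coefficient is a unit of $\cR$. So $Y=(f,\dots,f^{(r-1)})^\top$ satisfies $Y'=AY$ in $\cB^r$, for a matrix $A$ over $\cR$. Let $u\in\cR^r$ be the row of power series that solves $u'=-uA$ and has constant term $(1,0,\dots,0)$. Then $uY\in\cB_0$ and $uY\equiv f$ modulo $t\cB$.

\emph{Injectivity.} Suppose that $b\in\cB$ and $(tb)'=0$. Let $V$ be the $\cR$-module spanned by $b,b',b'',\dots$ We have just seen that each element of $\cE$, hence each element of $\cB$, lies in a finitely generated $\cR$-module stable under derivation. As $\cR$ is Noetherian, $V$ is finitely generated. The identities $0=(tb)^{(k)}=tb^{(k)}+kb^{(k-1)}$, for $k\geq 1$, give $V=tV$. By Nakayama's lemma $V=0$, so $tb=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: division}]
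Let $\Phi=\sum_ka_kz^k/k!$ be the product of the finitely many distinct conjugates $F^\sigma$ of $F$. It is an $E$-function with rational coefficients, and $\Phi(1)=0$. Hence $\Phi/(z-1)=\sum_kb_kz^k/k!$ with
\begin{equation}\label{eq: tail}
b_k=-\sum_{\ell\leq k}\frac{k!}{\ell!}a_\ell=\sum_{\ell>k}\frac{k!}{\ell!}a_\ell.
\end{equation}
The first sum shows that a common denominator of $a_0,\dots,a_k$ is also one of $b_0,\dots,b_k$. Since $k!/\ell!\leq 1/(\ell-k)!$ for $\ell>k$, the second gives $|b_k|\leq e^CC^{k+1}$, where $C$ is the constant attached to $\Phi$. The quotient satisfies a linear differential equation because $\Phi$ does. Thus $\Phi\in(z-1)\cE$. By Lemma \ref{lem: prime}, some factor $F^\sigma$ lies in $(z-1)\cE$. Applying $\sigma^{-1}$, we get $F\in(z-1)\cE$.
\end{proof}

The two propositions combine as follows.

\begin{cor}\label{cor: key}
If an $E$-function $F$ vanishes at $1$, then $F=(z-1)\cM F$ for some operator $\cM$.
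\end{cor}

\begin{proof}
By Propositions \ref{prop: division} and \ref{prop: ordinary}, $F/(z-1)$ is annihilated by an operator $\cL=\sum_{j=0}^rp_j\partial^j$ with $p_r(1)\neq 0$. Leibniz's rule gives
$$
0=(z-1)^{r+1}\cL\Big(\frac{F}{z-1}\Big)=\sum_{0\leq k\leq j\leq r}(-1)^kk!\binom{j}{k}(z-1)^{r-k}p_jF^{(j-k)}.
$$
Every term has the factor $z-1$, except the one with $k=j=r$. So the right-hand side equals $cF+(z-1)\cM_1F$, where $c=(-1)^rr!\,p_r(1)\neq 0$ and $\cM_1$ is an operator. Take $\cM=-\cM_1/c$.
\end{proof}

The hypothesis on singularities enters only through the last lemma.

\begin{lem}\label{lem: separation}
Let $f_1,\dots,f_n$ be $E$-functions, no two of the sets $\kS(f_i)$ having a point in common. Let $h_i=\cL_if_i$, where the $\cL_i$ are operators. If $h_1+\dots+h_n$ is a polynomial, then every $h_i$ is in $\Qbar[z]$.
\end{lem}

\begin{proof}
Comparing coefficients, we have $\psi(zf)=z\,(z\psi(f))'$ and $z\psi(f')=\psi(f)-f(0)$ for all $f\in\cE$. Hence, for a large integer $s$, each $z^s\psi(h_i)$ is a $\Qbar[z]$-linear combination of $1$, $\psi(f_i)$ and the derivatives of $\psi(f_i)$.

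Let $R>0$ be the smallest of the radii of convergence of the $\psi(h_i)$. Suppose that $R$ is finite and let $|\rho|=R$. If $\rho\notin\kS(f_i)$, then by (S) the series $\psi(f_i)$, and with it $z^s\psi(h_i)$, continues to $\rho$ along a path in the disc $|z|<R$. So $\psi(h_i)$ extends holomorphically from this disc to a neighbourhood of $\rho$. This covers all indices $i$ but at most one. It then holds for the remaining index too, because $\sum_i\psi(h_i)$ is a polynomial. Thus no $\psi(h_i)$ has a singular point on the circle $|z|=R$, which contradicts the choice of $R$. Hence all the $\psi(h_i)$ are entire.

Fix $i$, use the notation of Definition \ref{defn: E} for $h_i$, and let $D$ be the degree of a number field containing the $a_k$. If $a_k\neq 0$, the norm of $d_ka_k$ is a non-zero rational integer, whence
\begin{equation}\label{eq: norm}
|a_k|\geq C^{-(2D-1)(k+1)}.
\end{equation}
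As $\sum_ka_kz^k$ is entire, this holds for only finitely many $k$. So $h_i\in\Qbar[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have $\alpha\neq 0$, since $f_1(0)$ is algebraic. Replacing each $f_i(z)$ by $f_i(\alpha z)$ divides all the sets $\kS(f_i)$ by $\alpha$, so we may assume that $\alpha=1$.

Let $\lambda_0,\dots,\lambda_n\in\Qbar$ be such that $F=\lambda_0+\lambda_1f_1+\dots+\lambda_nf_n$ vanishes at $1$. Take $\cM$ as in Corollary \ref{cor: key} and set
$$
h_i=\lambda_i\big(f_i-(z-1)\cM f_i\big),\qquad 1\leq i\leq n.
$$
Since $F=(z-1)\cM F$, the sum of the $h_i$ is the polynomial $(z-1)\cM(\lambda_0)-\lambda_0$. By Lemma \ref{lem: separation}, each $h_i$ is in $\Qbar[z]$, so $\lambda_if_i(1)=h_i(1)$ is algebraic. But $f_i(1)$ is transcendental. Hence $\lambda_1=\dots=\lambda_n=0$, and then $\lambda_0=F(1)=0$.
\end{proof}

\section{Applications of the method}\label{sec: applications}

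\subsection{Beukers' lifting theorem}

Corollary \ref{cor: key} also yields the theorem that it replaces.

\begin{proof}[Proof of Theorem \ref{thm: Beukers}]
After rescaling $z$, we may assume that $\alpha=1$. The $E$-function $F=P(Y)$ vanishes at $1$, so $F=(z-1)\cM F$ for an operator $\cM$, say of order at most $r$. Using $TY'=AY$ repeatedly, we can write $T^r\cM F=P_1(z,Y)$, where $P_1\in\Qbar[z,X]$ is zero or homogeneous in $X$ of the same degree as $P$. The polynomial
$$
Q(z,X)=T(1)^{-r}\big(T(z)^rP(X)-(z-1)P_1(z,X)\big)
$$
has the required properties.
\end{proof}

\subsection{$E$-functions in Siegel's sense}\label{sec: wide}

In Siegel's definition, the two bounds $C^{k+1}$ of Definition \ref{defn: E} are replaced by $O_\varepsilon(k!^\varepsilon)$ for every $\varepsilon>0$. Fischler and Rivoal \cite[Remark 1]{FR} noted that Theorem \ref{thm: main} still makes sense and holds in this setting, by appealing to extensions of Theorems~\ref{thm: Andre} and \ref{thm: Beukers}. Our proof covers this case too, since growth conditions are used in only three places.

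In Lemma \ref{lem: pigeonhole}, one can take $H=e^{o(N\log N)}$. The number of vectors is then $e^{o(N^2\log N)}$, which is still less than $(N!)^N$ for large $N$.

In \eqref{eq: tail}, the second sum gives $|b_k|=O_\varepsilon\big(k!^\varepsilon\sum_{\ell>k}(\ell-k)!^{\varepsilon-1}\big)=O_\varepsilon(k!^\varepsilon)$ for $0<\varepsilon<1$.

Finally, \eqref{eq: norm} becomes $|a_k|\geq k!^{-o(1)}$ for $a_k\neq 0$. The entire function $\psi(h_i)$ solves a linear differential equation with polynomial coefficients, so it has finite order by Gronwall's inequality. Cauchy's estimates then give $|a_k|\leq k!^{-\eta}$ for some $\eta>0$ and all large $k$. Again $a_k=0$ for all large $k$.

\end{document}
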